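\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\numberwithin{equation}{section}

\newcommand{\B}{{\mathcal{B}}}
\newcommand{\V}{{\mathcal{V}}}
\newcommand{\W}{{\mathcal{W}}}
\newcommand{\cL}{{\mathcal{L}}}
\newcommand{\bC}{{\mathbb{C}}}
\newcommand{\bN}{{\mathbb{N}}}

\begin{document}
\title[The infinite quantum Ramsey theorem]{A short proof of the infinite quantum Ramsey theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Kennedy, Kolomatski and Spivak that every operator system on an infinite dimensional Hilbert space has an infinite quantum clique, anticlique or obstruction. The proof also shows that an infinite quantum clique exists precisely when no compression to a subspace of finite codimension is finite dimensional.
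\end{abstract}

\maketitle

\section{Introduction}

In their study of zero-error communication, Duan, Severini and Winter \cite{DSW} attached to each quantum channel an operator system, which does the job that the confusability graph does for a classical channel. When operator systems are read as noncommutative graphs in this way, compression by a projection corresponds to passing to an induced subgraph. Weaver \cite{W2017} showed that the finite form of Ramsey's theorem \cite{R} survives this translation, and Kennedy, Kolomatski and Spivak \cite{KKS} found the counterpart of the infinite form. Our purpose is to give a short proof of the latter result.

We write $\B(H)$ for the bounded operators on a complex Hilbert space $H$, and $xy^*$ for the operator $z \mapsto \langle z,y \rangle x$. Projections are orthogonal, and the weak topology on $\B(H)$ means the weak operator topology. An {\em operator system} is a subspace $\V \subseteq \B(H)$, not necessarily closed, that contains $I_H$ and is stable under adjoints. Following Weaver, a projection $P$ of rank $k$ is a {\em quantum $k$-clique} for $\V$ if $P \V P = P\B(H)P$, and a {\em quantum $k$-anticlique} if $P \V P = \bC P$. The corresponding infinite notions come from \cite{KKS}.

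\begin{defn}
Given an operator system $\V \subseteq \B(H)$, a projection $P \in \B(H)$ of infinite rank is called
\begin{enumerate}
\item an {\em infinite quantum clique} if $P \V P$ is weakly dense in $P\B(H)P$;
\item an {\em infinite quantum anticlique} if $P \V P = \bC P$;
\item an {\em infinite quantum obstruction} if $P \V P$ is finite dimensional, each of its elements is a compact perturbation of a multiple of $P$, and one of its elements is a self-adjoint compact operator whose range is dense in $PH$.
\end{enumerate}
\end{defn}

\begin{thm}[Kennedy--Kolomatski--Spivak] \label{thm:main}
Every operator system on an infinite dimensional Hilbert space has an infinite quantum clique, an infinite quantum anticlique or an infinite quantum obstruction.
\end{thm}

The argument in \cite{KKS} follows the outline of Weaver's, and runs through fourteen lemmas and two propositions. It distinguishes cases by the size of the subspaces $\V x$, then by the presence of finite rank operators in certain spans, and then by the dimension of a diagonalizable system. Cliques are built by two separate inductions and carried back to $H$ by a dilation. The recent work of Mijares \cite{M} on selective families of projections keeps this outline and quotes several of the lemmas. We know of no other proof.

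The proof below consists of three lemmas and two propositions, and its deepest outside ingredient is the Banach--Alaoglu theorem. The main point is Lemma \ref{lem:max}. It takes an operator $X : \bC^k \to H$ maximizing $\dim X^* \V X$ and compares the two perturbations $X \pm y\xi^*$. This shows at once that a system with no quantum $k$-clique becomes finite dimensional when finitely many dimensions of $H$ are discarded, and it replaces the whole reduction to the diagonalizable case. If there are finite cliques of every size, then a single induction assembles them into an infinite one.

Two by-products are recorded at the end. Corollary \ref{cor:char} characterizes the operator systems that have an infinite quantum clique. Corollary \ref{cor:finite} lowers the bound $8k^{11}$ in Weaver's theorem \cite[Theorem 4.5]{W2017} to $k^5$.

Our induction produces an operator $T$ that is bounded below and for which $T^* \V T$ is weakly dense. The lower bound matters. According to \cite[Lemma 2.1]{KKS}, whenever $T \V T^*$ is weakly dense for a bounded operator $T$ between infinite dimensional Hilbert spaces, the projection onto $(\ker T)^\perp$ is an infinite quantum clique. The following example shows that this needs an additional hypothesis, such as closed range. (Our references to \cite{KKS} are to the arXiv version, which we have not compared with the printed one.)

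\begin{example}
Let $T$ be the diagonal operator on $\ell^2(\bN)$ with entries $1/n$. Choose orthonormal vectors $x,y$ with $x$ outside the range of $T$, and let
\[
\V = \{A \in \B(\ell^2(\bN)) : \langle Ax,y \rangle = \langle Ay,x \rangle = 0\}.
\]
This operator system is weakly closed and proper, so the projection onto $(\ker T)^\perp$, which is the identity, is not a clique. Now suppose $F$ has finite rank and $\operatorname{tr}(FTAT) = 0$ for all $A \in \V$. Then $TFT = a\,xy^* + b\,yx^*$ for some $a,b \in \bC$. Applying this operator and its adjoint to $y$ puts $ax$ and $\bar{b}x$ in the range of $T$. Hence $a = b = 0$, and so $F = 0$. By the Hahn--Banach theorem, $T \V T$ is weakly dense.
\end{example}

Section \ref{sec:perturbation} contains two perturbation lemmas. In Section \ref{sec:reduction} we split off the scalars from an operator system, leaving what we call an essentially null subspace. These subspaces are treated in Section \ref{sec:null}, and the pieces are put together in Section \ref{sec:main}.

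\section{Perturbation lemmas} \label{sec:perturbation}

In this section $H$ may have any dimension, $k \geq 1$ is fixed, and $\W \subseteq \B(H)$ is a self-adjoint subspace, which need not contain $I_H$. We call an operator $X : \bC^k \to H$ {\em full} for $\W$ if $X^* \W X = M_k(\bC)$.

Perturbing an object of maximal rank is a classical device in the study of spaces of operators (see \cite{F,BS}). The use of a rank one matrix $\xi\xi^*$ to enlarge a span is borrowed from \cite[Lemma 4.3]{W2017}.

\begin{lem} \label{lem:max}
If no operator $\bC^k \to H$ is full for $\W$, then there is a projection $Q \in \B(H)$ with $\dim \ker Q < k^3$ and $\dim Q \W Q < k^2$.
\end{lem}

\begin{proof}
Choose $X : \bC^k \to H$ so that $d = \dim X^* \W X$ is as large as possible. Then $d < k^2$. The matrices $\xi\xi^*$ with $\xi \in \bC^k$ span $M_k(\bC)$, so we can fix $\xi$ with $\xi\xi^* \notin X^* \W X$. Lift a self-adjoint basis of $X^* \W X$ to self-adjoint elements of $\W$, and let $\W_1$ be their span. Then $\dim \W_1 = d$ and
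\[
\W = \W_0 \oplus \W_1, \qquad \text{where } \W_0 = \{A \in \W : X^*AX = 0\}.
\]
Let $Q$ be the projection onto $\{AX\eta : A \in \W_1,\ \eta \in \bC^k\}^\perp$, so that $\dim \ker Q \leq dk < k^3$. It suffices to show that $Q \W_0 Q = 0$.

Fix $y \in QH$ and put $X_\pm = X \pm y\xi^*$. For $A \in \W_1$ we have $X^*Ay = X^*A^*y = 0$, and therefore
\begin{equation} \label{eq:pm}
X_\pm^* A X_\pm = X^*AX + \langle Ay,y \rangle\, \xi\xi^*.
\end{equation}
In particular, the space $\cL = X_\pm^* \W_1 X_\pm$ does not depend on the sign. By the choice of $\xi$, the right side of \eqref{eq:pm} is a multiple of $\xi\xi^*$ only when $X^*AX = 0$, that is, only when $A = 0$. Thus $\dim \cL = d$ and $\xi\xi^* \notin \cL$. The maximality of $d$ now forces
\[
X_+^* \W X_+ = \cL = X_-^* \W X_-.
\]
Consequently, for $A \in \W_0$,
\[
2 \langle Ay,y \rangle\, \xi\xi^* = X_+^* A X_+ + X_-^* A X_- \in \cL,
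\]
so $\langle Ay,y \rangle = 0$. As $y \in QH$ was arbitrary, polarization gives $QAQ = 0$.
\end{proof}

The second lemma is a standard genericity argument (compare \cite[Lemma 3.2]{W2017}).

\begin{lem} \label{lem:dense}
If some operator $Y : \bC^k \to H$ is full for $\W$, then the full operators are norm dense in $\B(\bC^k,H)$.
\end{lem}

\begin{proof}
Choose $A_1,\ldots,A_{k^2} \in \W$ so that the matrices $Y^*A_iY$ form a basis of $M_k(\bC)$. Given $X : \bC^k \to H$ and a real number $t$, let $p(t)$ be the determinant of the $k^2$ matrices $(X+tY)^*A_i(X+tY)$ with respect to this basis. Then $p$ is a monic polynomial of degree $2k^2$. Hence $X + tY$ is full for all but finitely many $t$.
\end{proof}

\section{Reduction to the essentially null case} \label{sec:reduction}

In this section and the next, $H$ is infinite dimensional.

\begin{defn}
A self-adjoint subspace $\W \subseteq \B(H)$ is {\em essentially null} if, given $A_1,\ldots,A_m \in \W$ and $\varepsilon > 0$, the orthogonal complement of every finite dimensional subspace of $H$ contains a unit vector $f$ with $|\langle A_i f,f \rangle| < \varepsilon$ for all $i$.
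\end{defn}

The next lemma is a form of the familiar fact that essential numerical ranges are nonempty (see \cite{FSW}).

\begin{lem} \label{lem:null}
Every operator system $\V \subseteq \B(H)$ can be written as $\V = \bC I_H + \W$ with $\W$ essentially null.
\end{lem}

\begin{proof}
Order the finite dimensional subspaces $F \subseteq H$ by inclusion, and for each one choose a unit vector $u_F \perp F$. By the Banach--Alaoglu theorem, the net of functionals $A \mapsto \langle Au_F,u_F \rangle$ on $\B(H)$ has a weak* cluster point $\omega$. We have $\omega(I_H) = 1$ and $\omega(A^*) = \overline{\omega(A)}$, so $\W = \V \cap \ker \omega$ is self-adjoint and $\V = \bC I_H + \W$. Given $A_1,\ldots,A_m \in \W$, $\varepsilon > 0$ and $F$, the definition of a cluster point provides $G \supseteq F$ with $|\langle A_i u_G,u_G \rangle| < \varepsilon$ for all $i$. Take $f = u_G$.
\end{proof}

\section{Essentially null case} \label{sec:null}

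The first proposition is a streamlined version of the treatment of finite dimensional systems in \cite[Lemmas 3.1, 4.1 and 4.2]{KKS}.

\begin{prop} \label{prop:small}
Let $\W \subseteq \B(H)$ be essentially null. Suppose $Q \W Q$ is finite dimensional for some projection $Q$ with finite dimensional kernel. Then $\V = \bC I_H + \W$ has an infinite quantum anticlique or an infinite quantum obstruction.
\end{prop}

\begin{proof}
Choose self-adjoint $A_1,\ldots,A_d \in \W$ whose compressions span $Q \W Q$. Inductively choose unit vectors $f_n$ such that $f_n$ is orthogonal to $\ker Q$ and to $f_j$ and $A_i f_j$ for all $i$ and all $j < n$, and such that $|\langle A_i f_n,f_n \rangle| < 1/n$ for all $i$. For an infinite set $N \subseteq \bN$, let $P_N \leq Q$ be the projection onto the closed span of $\{f_n : n \in N\}$. Then $P_N \V P_N$ is spanned by $P_N$ and the self-adjoint compact operators
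\[
P_N A_i P_N = \sum_{n \in N} \langle A_i f_n,f_n \rangle f_n f_n^*, \qquad 1 \leq i \leq d.
\]
Let $N_i = \{n : \langle A_i f_n,f_n \rangle \ne 0\}$. If some $N_i$ is infinite, then $P_{N_i} A_i P_{N_i}$ has dense range in $P_{N_i}H$, so $P_{N_i}$ is an obstruction. If every $N_i$ is finite and $N$ is the complement of their union, then $P_N$ is an anticlique.
\end{proof}

The second proposition is a gliding hump argument. Orthogonality conditions like ours appear in \cite[Theorem 4.5]{W2017} and \cite[Lemma 3.3]{KKS}, and the idea of approximating matrix units in norm by means of rapidly decreasing corrections is taken from \cite[Lemma 4.4]{KKS}. Here the corrections are added to an isometry, which keeps the limit bounded below.

Let $(e_n)$ be the usual basis of $\ell^2(\bN)$. We identify $\bC^k$ with the span of $e_1,\ldots,e_k$, and extend operators on $\bC^k$ by zero on its orthogonal complement. In particular, $M_k(\bC) \subseteq \B(\ell^2(\bN))$.

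\begin{prop} \label{prop:large}
Let $\W \subseteq \B(H)$ be essentially null. Suppose that for every $k$ some operator $\bC^k \to H$ is full for $\W$. Then there is a projection $P$ of infinite rank such that the norm closure of $P \W P$ contains every compact operator in $P\B(H)P$. In particular, $P$ is an infinite quantum clique for $\bC I_H + \W$.
\end{prop}

\begin{proof}
Fix a sequence $(E_k)$ with $E_k \in M_k(\bC)$ in which every matrix unit $e_r e_s^*$ occurs infinitely often. Starting from $X_0 = 0$, make the following three choices for $k = 1,2,\ldots$ in turn.
\begin{enumerate}
\item Since $\W$ is essentially null, there is a unit vector $f_k \in H$ such that, for all $i,j < k$, we have $|\langle A_i f_k,f_k \rangle| < 1/k$ and $f_k$ is orthogonal to $f_j$, $A_i f_j$, $A_i^* f_j$ and the ranges of $A_i X_i$ and $A_i^* X_i$.
\item By Lemma \ref{lem:dense}, there is $R_k : \bC^k \to H$ such that the operator $X_k = X_{k-1} + f_k e_k^* + R_k : \bC^k \to H$ is full for $\W$ and
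\[
\|R_k\| \Big( 1 + \sum_{i<k} \|A_i\| \Big) \leq 2^{-k-1}.
\]
\item Since $X_k$ is full, there is $A_k \in \W$ with $X_k^* A_k X_k = E_k$.
\end{enumerate}
Let $S : \ell^2(\bN) \to H$ be the isometry with $Se_n = f_n$, and put
\[
T_k = S + \sum_{j \leq k} R_j, \qquad T = S + \sum_{j \geq 1} R_j.
\]
By (2), the operators $T_k$ and $T$ lie within $1/2$ of $S$ in norm, and $\|A_k\| \|T - T_k\| \leq 2^{-k-1}$.

The operator $T_k$ agrees with $X_k$ on $\bC^k$ and sends $e_n$ to $f_n$ for $n > k$. So by (1) and (3),
\[
T_k^* A_k T_k = E_k + \sum_{n>k} \langle A_k f_n,f_n \rangle e_n e_n^*,
\]
and the last sum has norm at most $1/k$. Therefore
\[
\|T^* A_k T - E_k\| \leq \frac{1}{k} + \|A_k\| \|T - T_k\| \big( \|T\| + \|T_k\| \big) \leq \frac{1}{k} + \frac{3}{2^{k+1}} \longrightarrow 0.
\]
Hence the norm closure of $T^* \W T$ contains every matrix unit, and with them every compact operator on $\ell^2(\bN)$.

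Since $\|Tx\| \geq \|x\|/2$ for all $x$, the operator $T$ is an isomorphism onto a closed subspace of $H$. Let $P$ be the projection onto this subspace, and let $L = T^{-1}P$, so that $L$ is bounded and $TL = P$. If $C \in P\B(H)P$ is compact, then there are $B_n \in \W$ with $T^* B_n T \to T^*CT$ in norm, and so
\[
P B_n P = L^* T^* B_n T L \longrightarrow L^* T^* C T L = C.
\]
The final assertion follows because the finite rank operators in $P\B(H)P$ are weakly dense in it.
\end{proof}

\section{Main results} \label{sec:main}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Given an operator system $\V$, write $\V = \bC I_H + \W$ as in Lemma \ref{lem:null}. If for every $k$ some operator $\bC^k \to H$ is full for $\W$, then Proposition \ref{prop:large} gives an infinite quantum clique. If not, then Lemma \ref{lem:max} supplies the hypothesis of Proposition \ref{prop:small}, which gives an infinite quantum anticlique or obstruction.
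\end{proof}

The same case distinction decides exactly when there is a clique.

\begin{cor} \label{cor:char}
For an operator system $\V$ on an infinite dimensional Hilbert space $H$, the following are equivalent.
\begin{enumerate}
\item $\V$ has an infinite quantum clique.
\item $\V$ has a quantum $k$-clique for every $k \geq 1$.
\item $Q \V Q$ is infinite dimensional for every projection $Q$ with finite dimensional kernel.
\item For some projection $P$ of infinite rank, the norm closure of $P \V P$ contains every compact operator in $P\B(H)P$.
\end{enumerate}
\end{cor}

\begin{proof}
A rank $k$ subprojection of a finite or infinite clique is a $k$-clique, so (1) implies (2). If $\dim \ker Q = c$, then the range of a $(k+c)$-clique meets $QH$ in dimension at least $k$, which gives $\dim Q \V Q \geq k^2$. Thus (2) implies (3). If (3) holds, then it also holds for the subspace $\W$ of Lemma \ref{lem:null}, so (4) follows from Lemma \ref{lem:max} and Proposition \ref{prop:large}. Finally, (4) implies (1) by the weak density of the finite rank operators.
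\end{proof}

Our last corollary uses one outside result, due to Knill, Laflamme and Viola \cite{KLV}, in the form given in \cite[Theorem 2.10]{W2019}: an operator system of dimension $d \geq 2$ on a Hilbert space of finite dimension at least $(d-1)((k-1)d+1)$ has a quantum $k$-anticlique.

\begin{cor} \label{cor:finite}
If $k \geq 2$ and $k^5 \leq \dim H < \infty$, then every operator system $\V \subseteq \B(H)$ has a quantum $k$-clique or a quantum $k$-anticlique.
\end{cor}

\begin{proof}
If $X : \bC^k \to H$ is full for $\V$ and $P$ is the projection onto its range, then $\dim P \V P \geq k^2$, so $P$ is a $k$-clique. If there is no such $X$, then Lemma \ref{lem:max} gives a projection $Q$ of rank greater than $k^5 - k^3$ with $d = \dim Q \V Q \leq k^2 - 1$. When $d = 1$, any rank $k$ subprojection of $Q$ is an anticlique. When $d \geq 2$, the quoted result applies to $Q \V Q$, because $(d-1)((k-1)d+1) \leq kd^2 \leq k^5 - k^3$.
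\end{proof}

\end{document}
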